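\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Cc}{\widehat{\mathbb C}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\modulus}{mod}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\title{A short proof of dynamical rigidity for Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
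\subjclass[2020]{30D05, 37F10, 37F20}

\begin{document}

\begin{abstract}
Drach and Schleicher proved that, for the Newton map of a polynomial, a point outside the basins of the roots either has trivial fiber or is eventually mapped into the connected filled Julia set of a polynomial-like restriction. We give a short new proof. Apart from the construction of Newton puzzles, which is needed to state the result, it uses only classical function theory. It needs neither box mappings, nor the enhanced nest, nor the Covering Lemma.

The counting argument of Morse and Hedlund produces a nest of puzzle pieces, and the Gauss--Bonnet formula shows that the moduli of the annuli in this nest decay no faster than the terms of the harmonic series.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Fibers and rigidity}

A puzzle cuts the dynamical plane of a holomorphic map into finer and finer pieces. The \emph{fiber} $\fib(z)$ of a point $z$ consists of the points that are not separated from $z$ at any depth, and it is \emph{trivial} if it equals $\{z\}$. Triviality of fibers is the usual route to local connectivity and to symbolic models of Julia sets. It fails when the puzzle encloses a small copy of a polynomial Julia set, and one would like to know that it fails for no other reason.

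For the Newton map $N_p(z)=z-p(z)/p'(z)$ of a polynomial $p$, this is the dynamical rigidity theorem of Drach and Schleicher \cite{DS}. Their proof reduces the question to a theorem of Kozlovski and van Strien on complex box mappings \cite{KvS,CDKS}. That theorem requires a classification of critical points by their type of recurrence, the enhanced nest of Kozlovski, Shen and van Strien \cite{KSS}, and the Covering Lemma of Kahn and Lyubich \cite{KL1}. In this paper we replace the reduction, and the theorem to which it leads, by a direct argument of a few pages.

\subsection{Statement of results on rigidity}

Fibers of Newton maps are taken with respect to the puzzles of \cite{DLSS}, recalled in Section~\ref{Sec:Newton}. The following is \cite[Theorem A]{DS}.

\begin{MainTheorem}[Dynamical rigidity for Newton maps]\label{Thm:A}
Suppose that the Newton map $N_p$ of a polynomial $p$ has degree $d\ge2$. Then each $z\in\Cc$ satisfies at least one of the following:
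\begin{enumerate}
\item[(B)] the orbit of $z$ converges to a root of $p$;
\item[(T)] the fiber of $z$ is trivial;
\item[(R)] the orbit of $z$ meets the filled Julia set of a polynomial-like restriction of an iterate of $N_p$, and this filled Julia set is connected.
\end{enumerate}
\end{MainTheorem}

We deduce it from a statement about a single orbit in an arbitrary puzzle (Definition~\ref{Def:Puzzle}). Call a puzzle piece \emph{inner} if its closure lies in an open piece of depth $0$. Given a point $z$, call a piece \emph{recurrent} if the orbit of $z$ visits it infinitely often, and call a critical point \emph{relevant} if it lies in a recurrent piece of every depth.

\begin{MainTheorem}[Rigidity for general puzzles]\label{Thm:B}
Let $g$ be a holomorphic map with a puzzle, and let $z$ lie in pieces of all depths. Assume that
\begin{enumerate}
\item[(i)] some inner piece is recurrent, and
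\item[(ii)] every relevant critical point lies in an inner piece.
\end{enumerate}
Then either $\fib(z)=\{z\}$, or for some $i\ge0$ the continuum $\fib(g^i(z))$ is the filled Julia set of a polynomial-like restriction of an iterate of $g$.
\end{MainTheorem}

Theorem~\ref{Thm:B} applies to box mappings as well (Corollary~\ref{Cor:Box}). The parameter rigidity theorem of \cite{DS} is a separate result, and we do not reprove it.

\subsection{Outline of the proof}

If the orbit of $z$ can take arbitrarily long to enter pieces of some fixed depth, then one fixed annulus can be pulled back to $z$ with bounded degree, and the fiber is trivial. Otherwise we count the recurrent pieces of depth $n$. If this number stops growing, the fiber is eventually periodic. If it keeps growing, then some first entry to a piece of depth $n$ takes about $n$ steps or more. This gives a nest $I_0\supset I_1\supset\dots$ in which $I_{k+1}$ is mapped onto $I_k$ with bounded degree, in at least as many steps as $I_k$ needs to reach $I_0$.

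The map $I_k\to I_0$ is a composition of $k$ maps of bounded degree. Its degree may be exponential in $k$, but on $I_{k+1}$ it is bounded. By Gauss--Bonnet each of the $k$ maps loses a bounded amount of hyperbolic area, so $I_{k+1}$ has area $O(k)$ in $I_k$. A length--area estimate turns this into a lower bound of order $1/k$ for the modulus of $I_k\sm\ovl{I_{k+2}}$, and these bounds have infinite sum.

\bigskip
\noindent\emph{Earlier work.}
Puzzles go back to Branner--Hubbard \cite{BH} and Yoccoz \cite{H}, and Roesch \cite{Roe} applied them to cubic Newton maps. Higher degree became accessible through the work of Kahn and Lyubich \cite{KL1,KL2}. The case of several critical points was settled by Kozlovski--van Strien \cite{KvS} and Qiu--Yin \cite{QY} using the enhanced nest. The results of \cite{DS} and of Wang--Yin--Zeng \cite{WYZ} on Newton maps of all degrees rest on these tools.

The idea of following hyperbolic area along an orbit, with a bounded loss for each critical value, comes from Ye's new proof of Sullivan's theorem \cite{Ye}; see also \cite{Lim}. The work closest to ours is Drach's proof of the Covering Lemma by hyperbolic area \cite{Dr}. Lemmas~\ref{Lem:Area} and~\ref{Lem:Collar} below amount to a rudimentary form of it, and the second half of the proof of Lemma~\ref{Lem:Collar} is a crude version of an inequality in \cite{Dr}. Comparing three nested disks, with bounded degree on the middle one, is the scheme of \cite{KL1,KL2}. Nests with bounded degrees and fast growing return times are the idea behind \cite{KSS}. Lemmas~\ref{Lem:Entry}, \ref{Lem:Pullback} and~\ref{Lem:Long} are standard puzzle arguments; compare \cite[Section 2]{DS}.

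Two things appear to be new. One is the construction of the nest from the Morse--Hedlund argument \cite{MH}, which works for an arbitrary orbit and ignores how the critical points recur. The other is the observation that a bound of order $1/k$ is both sufficient and much easier to prove than the uniform bounds of \cite{KL2,KvS}.

\bigskip
\noindent\textbf{Notation.}
A \emph{disk} is an open Jordan disk in $\Cc$, and $\Lambda\Subset U$ means $\ovl\Lambda\subset U$. For disks $\Lambda\Subset U$ we define the \emph{width}
\[
w(U,\Lambda):=1/\modulus(U\sm\ovl\Lambda).
\]
It is the least area of a conformal metric on $U\sm\ovl\Lambda$ in which all curves joining the two boundary components have length at least $1$ \cite[Chapter 4]{Ah}. By the Gr\"otzsch inequality, if $U_0\Supset\Lambda_0\supset U_1\Supset\Lambda_1\supset\dots$ and $\sum_j 1/w(U_j,\Lambda_j)=\infty$, then $\bigcap_j\ovl{U_j}$ is a point.

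We write $\area_U$ for area in the hyperbolic metric of $U$, of curvature $-1$. A \emph{polynomial-like map} \cite{DH} is a proper holomorphic map $U\to V$ of degree at least $2$ between disks $U\Subset V$. Its filled Julia set consists of the points that never leave $U$.

\section{On general puzzles}\label{Sec:General}

\subsection{Puzzle pieces and first entries}

\begin{definition}[Puzzle, fiber]\label{Def:Puzzle}
Let $g$ be a holomorphic map from an open subset of $\Cc$ to $\Cc$ with finitely many critical points. A \emph{puzzle} for $g$ consists, for each $n\ge0$, of a family of pairwise disjoint disks, the \emph{pieces of depth $n$}. We require that each piece of depth $n+1$ lies in a piece of depth $n$, and is mapped properly by $g$ onto a piece of depth $n$. The depth is part of the data of a piece.

The piece of depth $n$ containing a point $x$ is denoted $Y_n(x)$. If it exists for all $n$, then the \emph{fiber} of $x$ is the compact connected set $\fib(x):=\bigcap_n\ovl{Y_n(x)}$.
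\end{definition}

If two pieces intersect, then the deeper one lies in the other. Each map $g^t\colon Y_{n+t}(x)\to Y_n(g^t(x))$ is proper. By the Riemann--Hurwitz formula, the degree of $g$ on a piece is at most the product of the local degrees of the critical points in it. Throughout, $D$ denotes the product of the local degrees of \emph{all} critical points of $g$.

The \emph{entry time} of $x$ into a piece $Y$ is the least $t\ge0$ with $g^t(x)\in Y$, if there is one.

\begin{lemma}[First entries have bounded degree]\label{Lem:Entry}
Let $x$ lie in pieces of all depths, and let $t$ be its entry time into a piece $Y$ of depth $n$. Then $g^t\colon Y_{n+t}(x)\to Y$ has degree at most $D$.
\end{lemma}

\begin{proof}
The pieces $Y_{n+t-j}(g^j(x))$ with $0\le j<t$ are pairwise disjoint. Indeed, if those with indices $j<j'$ met, then $g^j(x)$ would lie in the one with index $j'$, so $x$ would be in $Y$ at time $j+t-j'<t$. Hence each critical point contributes to the degree at most once.
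\end{proof}

\subsection{Three lemmas on width and hyperbolic area}

\begin{lemma}[Width under pullback]\label{Lem:Pullback}
Let $F\colon U'\to U$ be a proper holomorphic map of degree at most $e$ between disks. Let $\Lambda\Subset U$ and $\Lambda'\subset U'$ be disks with $F(\Lambda')\subset\Lambda$. Then $\Lambda'\Subset U'$ and $w(U',\Lambda')\le e\,w(U,\Lambda)$.
\end{lemma}

\begin{proof}
The inclusion follows from properness. Extend the extremal metric of $U\sm\ovl\Lambda$ by zero on $\ovl\Lambda$ and pull it back by $F$. The area grows by a factor of at most $e$. A curve from $\partial\Lambda'$ to $\partial U'$ is mapped to a curve from $\ovl\Lambda$ to $\partial U$, so it has length at least $1$.
\end{proof}

\begin{lemma}[Bounded loss of area]\label{Lem:Area}
Let $F\colon U\to V$ be a proper holomorphic map of degree $m$ between disks, and let $E\subset U$ be an open set on which $F$ is at most $e$-to-one. Then
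\[
\area_U(E)\le e\cdot\area_V(F(E))+2\pi(m-1).
\]
\end{lemma}

\begin{proof}
We may assume that $U=V=\mathbb D$, so that $F$ is a Blaschke product with $m-1$ critical points in $\mathbb D$, counted with multiplicity. Put
\[
\lambda=\frac{2}{1-|\zeta|^2},\qquad \lambda_F=\frac{2|F'|}{1-|F|^2},\qquad u=\log\frac{\lambda_F}{\lambda}.
\]
In $\mathbb D$ we have $\lambda_F\le\lambda$ by the Schwarz lemma. Both metrics have curvature $-1$ away from the critical points, so $\Delta u$ equals $\lambda_F^2-\lambda^2$ plus a point mass $2\pi$ for each critical point.

Since $F'\ne0$ on the unit circle, the quotient $(1-|F|^2)/(1-|\zeta|^2)$ is smooth and positive near the circle, so $u$ is smooth there. The reflection $\zeta\mapsto1/\bar\zeta$ commutes with $F$ and preserves the metric $|d\zeta|/\bigl|1-|\zeta|^2\bigr|$, so it preserves $u$. Hence the normal derivative of $u$ vanishes on the circle, and Green's formula gives the Gauss--Bonnet identity
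\[
\int_{\mathbb D}(\lambda^2-\lambda_F^2)=2\pi(m-1).
\]
The integrand is non-negative, so $\int_E\lambda^2\le\int_E\lambda_F^2+2\pi(m-1)$. Finally, $\int_E\lambda_F^2\le e\int_{F(E)}\lambda^2$ by change of variables.
\end{proof}

\begin{lemma}[Area controls width]\label{Lem:Collar}
For any disks $\Lambda\Subset\Lambda'\Subset U$,
\[
w(U,\Lambda)\le 18\Bigl(1+\sqrt{\area_U(\Lambda')\cdot w(\Lambda',\Lambda)}\,\Bigr).
\]
\end{lemma}

\begin{proof}
All lengths and distances are measured in the hyperbolic metric of $U$. Uniformize $\Lambda'\sm\ovl\Lambda$ as a cylinder of circumference $1$ and height $h=1/w(\Lambda',\Lambda)$, and let $\ell(y)$ be the length of the circle at height $y$. By Cauchy--Schwarz, $\int_0^h\ell(y)^2\,dy\le\area_U(\Lambda')$. So one of these circles, say $\gamma$, has length $\ell\le\sqrt{\area_U(\Lambda')\,w(\Lambda',\Lambda)}$.

The $1$-neighborhood $N$ of $\gamma$ is covered by at most $\ell+1$ hyperbolic disks of radius $2$, each of area $2\pi(\cosh2-1)<18$. A curve from $\partial\Lambda$ to $\partial U$ meets $\gamma$ and later leaves $N$, so it has length at least $1$ within $N$. Using the metric that is hyperbolic on $N$ and zero elsewhere, we obtain $w(U,\Lambda)\le18(\ell+1)$.
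\end{proof}

\section{Puzzles and rigidity (Theorem~\ref{Thm:B})}\label{Sec:Rigidity}

Fix $g$ and $z$ as in Theorem~\ref{Thm:B}, and write $z_i:=g^i(z)$. A piece is \emph{visited} if it contains some $z_i$. The image of a recurrent piece of positive depth is recurrent, and so is every piece that contains a recurrent one. As there are finitely many critical points, we can fix a depth $n_*$ such that
\begin{equation}\label{Eq:Relevant}
\text{every critical point in a recurrent piece of depth at least $n_*$ is relevant.}
\end{equation}
Let $R(n)\le\infty$ be the supremum of all entry times of points $z_i$ into pieces of depth $n$, taken over all $i\ge0$ and all such pieces that the orbit of $z_i$ enters.

\subsection{Unbounded entry times}

\begin{lemma}[Long entry times imply trivial fiber]\label{Lem:Long}
If $R(n)=\infty$ for some $n$, then $\fib(z)=\{z\}$.
\end{lemma}

\begin{proof}
There are arbitrarily large $t$ that occur as the entry time of some $z_i$ into a piece $Y$ of depth $n$. Let $t'$ be the entry time of $z$ into $Y_{n+t}(z_i)$, and put $T=t+t'$. Applying Lemma~\ref{Lem:Entry} twice, we find that
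\begin{equation}\label{Eq:T}
g^T\colon Y_{n+T}(z)\to Y_n(z_T)\quad\text{has degree at most $D^2$},
\end{equation}
and this holds for arbitrarily large $T$.

By (i) and (ii), there is a finite family $\mathcal B$ of inner pieces that covers the relevant critical points and includes a recurrent piece. Let $m\ge n_*$ be at least the depth of each of them. Only finitely many pieces of depth $m$ contain critical points. Take $T$ in \eqref{Eq:T} so large that the non-recurrent ones among them are not visited from time $T$ on. If $j\ge T$ and $Y_m(z_j)$ contains a critical point, then this critical point is relevant by \eqref{Eq:Relevant}, and hence $z_j\in\bigcup\mathcal B$.

Let $S\ge T+n$ be minimal such that $z_S$ lies in some $B\in\mathcal B$, and consider $g^S\colon Y_S(z)\to Y_0(z_S)$. By \eqref{Eq:T}, its first $T$ steps have total degree at most $D^2$. For $T+n\le j\le S-m$, the piece $Y_{S-j}(z_j)\subset Y_m(z_j)$ contains no critical point. At most $n+m$ steps remain, so the degree is at most $D^{n+m+2}$.

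The map $g^S$ sends $Y_{S+m}(z)$ into $B\Subset Y_0(z_S)$. Since $\mathcal B$ is finite, Lemma~\ref{Lem:Pullback} bounds $w(Y_S(z),Y_{S+m}(z))$ by a constant, for infinitely many $S$. The Gr\"otzsch inequality completes the proof.
\end{proof}

\subsection{Bounded entry times and periodic fibers}

From now until the end of the proof of Theorem~\ref{Thm:B}, we assume that $R(n)<\infty$ for all $n$. Then at most $R(n)+1$ pieces of depth $n$ are visited, and from some time on the orbit visits only the recurrent ones. Let $q(n)$ be the number of recurrent pieces of depth $n$. Each of them contains a recurrent piece of depth $n+1$, so $1\le q(n)\le q(n+1)$.

Moreover, there is an integer $\delta\ge1$ such that
\begin{equation}\label{Eq:Delta}
Y_{n+\delta}(z_i)\Subset Y_n(z_i)\qquad\text{for all $n,i\ge0$.}
\end{equation}
To see this, take a recurrent inner piece $B$, of depth $b$ say, and put $\delta=b+R(b)$. Each $z_i$ enters $B$ at some time $t\le R(b)$. Pulling back $B\Subset Y_0(z_{i+t})$ by $g^t$ gives $Y_{t+b}(z_i)\Subset Y_t(z_i)$, and hence $Y_\delta(z_i)\Subset Y_0(z_i)$. Pulling back $Y_\delta(z_{i+n})\Subset Y_0(z_{i+n})$ by $g^n$ then gives \eqref{Eq:Delta}.

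\begin{lemma}[No growth implies periodic fiber]\label{Lem:Periodic}
If $q(n+1)=q(n)$ for some $n\ge n_*$, then the conclusion of Theorem~\ref{Thm:B} holds.
\end{lemma}

\begin{proof}
Let $X$ be the set of points $x$ that lie in pieces of all depths and for which $Y_{n+1}(g^j(x))$ is recurrent for all $j\ge0$. This set is forward invariant. It contains the relevant critical points, and it contains $z_i$ for large $i$. By hypothesis, each recurrent piece of depth $n$ contains only one recurrent piece of depth $n+1$. Thus $X\cap Y_n(x)\subset Y_{n+1}(x)$ for $x\in X$.

We claim that for all $x\in X$ and $m\ge n$,
\[
\text{(a)}\quad X\cap Y_n(x)\subset Y_m(x),\qquad\qquad
\text{(b)}\quad Y_{m+1}(x)=Y_{n+1}(x)\cap g^{-1}\bigl(Y_m(g(x))\bigr).
\]
Statement (a) is clear for $m=n$. Assume that it holds for some $m$ and all $x\in X$. By \eqref{Eq:Relevant}, the critical values of $g\colon Y_{n+1}(x)\to Y_n(g(x))$ belong to $X$, so they all lie in the disk $Y_m(g(x))$. By Riemann--Hurwitz, the preimage of this disk in $Y_{n+1}(x)$ is connected, which gives (b). Now let $x'\in X\cap Y_n(x)$. Then $x'\in Y_{n+1}(x)$, so $g(x')\in X\cap Y_n(g(x))\subset Y_m(g(x))$. By (b), $x'\in Y_{m+1}(x)$. This is (a) for $m+1$, and the claim follows.

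Choose $y=z_i\in X$ and $s\ge\delta$ with $g^s(y)\in Y_n(y)$. By (a), we have $Y_m(g^s(y))=Y_m(y)$ for all $m$. Consider the proper map
\[
G:=g^s\colon Y_{n+s}(y)\to Y_n(y),
\]
whose domain is compactly contained in its range by \eqref{Eq:Delta}. Applying (b) $s$ times gives $G^{-1}(Y_m(y))=Y_{m+s}(y)$ for $m\ge n$. So the set of points that never leave the domain of $G$ is $\bigcap_mY_m(y)$, which equals $\fib(y)$ by \eqref{Eq:Delta}.

If $\deg G\ge2$, then $G$ is polynomial-like with filled Julia set $\fib(y)$. If $\deg G=1$, then the annuli $Y_{n+js}(y)\sm\ovl{Y_{n+(j+1)s}(y)}$ all have the same modulus, so $\fib(y)=\{y\}$. In that case the connected set $\fib(z)$ is mapped to a point by $g^i$, so it is a point.
\end{proof}

\subsection{The nest and its moduli}

It remains to treat the case that $q(n+1)>q(n)$ for all $n\ge n_*$, and we assume this from now on. As in the Morse--Hedlund theorem, it follows that $q(n)\ge n-n_*+1$.

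\begin{lemma}[A nest with long return times]\label{Lem:Nest}
There are recurrent pieces $I_0\supset I_1\supset\dots$, of depths $n_0<n_1<\dots$, such that the numbers $r_k:=n_{k+1}-n_k$ satisfy
\[
r_k\ge n_k-n_0+\delta,
\]
and $g^{r_k}$ maps $I_{k+1}$ onto $I_k$ with degree at most $D^2$.
\end{lemma}

\begin{proof}
Let $I_0$ be any recurrent piece of depth $n_0:=n_*+\delta$. Suppose that $I_k$ has been constructed, and let $z_i\in I_k$. The entry times of $z_i$ into the $q(n_k)$ recurrent pieces of depth $n_k$ are distinct, so one of them satisfies
\[
t\ge q(n_k)-1\ge n_k-n_*=n_k-n_0+\delta.
\]
Let $t'$ be the entry time of $z_{i+t}$ into $I_k$, and put $r=t+t'\le2R(n_k)$. By Lemma~\ref{Lem:Entry}, applied twice, $g^r\colon Y_{n_k+r}(z_i)\to I_k$ has degree at most $D^2$.

There are infinitely many $i$ with $z_i\in I_k$, but only finitely many visited pieces of depth at most $n_k+2R(n_k)$. So the same piece $Y_{n_k+r}(z_i)$ is obtained for infinitely many $i$. It is recurrent, and we take it as $I_{k+1}$.
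\end{proof}

We now pull this nest back to every point $y$ on the orbit of $z$. Let $t_k=t_k(y)$ be the entry time of $y$ into $I_k$, and put
\[
L_k(y):=Y_{n_k+t_k}(y).
\]
This is the largest piece around $y$ that is mapped onto the piece $I_k$ by an iterate of $g$. Since $t_{k+1}\ge t_k$, the depth of $L_{k+1}(y)$ exceeds that of $L_k(y)$ by at least $r_k\ge\delta$. In particular, $L_{k+1}(y)\Subset L_k(y)$.

Compare the two compositions
\begin{gather}
L_k(y)\longrightarrow I_k\longrightarrow I_{k-1}\longrightarrow\dots\longrightarrow I_0,\label{Eq:Long}\\
L_{k+1}(y)\longrightarrow I_{k+1}\longrightarrow I_k.\label{Eq:Short}
\end{gather}
In both, the first arrow has degree at most $D$ and the others have degree at most $D^2$. The first composition takes $t_k+n_k-n_0$ iterates of $g$, and the second takes $t_{k+1}+r_k$. By Lemma~\ref{Lem:Nest},
\begin{equation}\label{Eq:Time}
t_k+n_k-n_0\le t_{k+1}+r_k.
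\end{equation}
So \eqref{Eq:Long} is finished no later than \eqref{Eq:Short}.

\begin{proposition}[Widths grow at most linearly]\label{Prop:Linear}
Let $W_k$ be the supremum of $w(L_k(y),L_{k+2}(y))$ over all $y$ on the orbit of $z$. Then there is a constant $C$ with $W_k\le C(k+1)$ for all $k\ge0$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the finite family of visited pieces of depth $n_0+\delta$ in $I_0$. By \eqref{Eq:Delta}, they are compactly contained in $I_0$. So there is a finite upper bound $A$ for all the numbers $\area_{I_0}(Q)$ and $w(I_0,Q)$ with $Q\in\mathcal Q$. The composition \eqref{Eq:Long} maps $L_{k+1}(y)$ onto a visited piece of depth at least $n_0+\delta$, and hence into some $Q\in\mathcal Q$. For $k=0$, Lemma~\ref{Lem:Pullback} therefore gives $W_0\le DA$.

\smallskip
\emph{Step 1: the area of the middle piece.} We claim that
\begin{equation}\label{Eq:AreaBound}
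\area_{L_k(y)}\bigl(L_{k+1}(y)\bigr)\le D^3\bigl(A+2\pi D^2(k+1)\bigr).
\end{equation}
Denote the disks in \eqref{Eq:Long} by $U_0,\dots,U_{k+1}$. Let $E_0=L_{k+1}(y)$, and let $E_j\subset U_j$ be its successive images. Let $e_j$ be the degree of the proper map $E_j\to E_{j+1}$. By \eqref{Eq:Time}, the map $E_0\to E_{k+1}$ is an initial part of \eqref{Eq:Short}, so $e_0e_1\cdots e_k\le D^3$. Lemma~\ref{Lem:Area} gives
\[
\area_{U_j}(E_j)\le e_j\area_{U_{j+1}}(E_{j+1})+2\pi D^2\qquad(0\le j\le k).
\]
Since $\area_{U_{k+1}}(E_{k+1})\le A$, these $k+1$ inequalities imply \eqref{Eq:AreaBound}.

\smallskip
\emph{Step 2: the width of the inner annulus.} We claim that for $k\ge1$,
\begin{equation}\label{Eq:CollarBound}
w\bigl(L_{k+1}(y),L_{k+2}(y)\bigr)\le D^5\,W_{k-1}.
\end{equation}
Let $F$ be the composition $L_{k+1}(y)\to I_{k+1}\to I_k\to I_{k-1}$, which has degree at most $D^5$. Put $y'=F(y)$, so that $L_{k-1}(y')=I_{k-1}$. By \eqref{Eq:Time} with $k+1$ in place of $k$, the map $F$ takes no more iterates than $L_{k+2}(y)\to I_{k+2}\to I_{k+1}$. Hence $F(L_{k+2}(y))$ is a piece around $y'$ that some iterate of $g$ maps onto $I_{k+1}$, and so it lies in $L_{k+1}(y')$. By Lemma~\ref{Lem:Pullback}, the left side of \eqref{Eq:CollarBound} is at most $D^5\,w(L_{k-1}(y'),L_{k+1}(y'))\le D^5W_{k-1}$.

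\smallskip
\emph{Step 3: induction.} Apply Lemma~\ref{Lem:Collar} to $L_{k+2}(y)\Subset L_{k+1}(y)\Subset L_k(y)$. By \eqref{Eq:AreaBound} and \eqref{Eq:CollarBound}, there is a constant $C_0\ge1$, depending only on $A$ and $D$, such that
\[
W_k\le C_0\Bigl(1+\sqrt{(k+1)W_{k-1}}\,\Bigr)\qquad(k\ge1).
\]
Put $C=\max\{DA,4C_0^2\}$. Then $W_0\le C$. If $W_{k-1}\le Ck$, then $W_k\le2C_0\sqrt C\,(k+1)\le C(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Lemmas~\ref{Lem:Long} and~\ref{Lem:Periodic} leave only the case covered by Proposition~\ref{Prop:Linear}. In that case the nested annuli $L_{2j}(z)\sm\ovl{L_{2j+2}(z)}$ surround $\fib(z)$ and have moduli at least $1/(C(2j+1))$. The sum of the moduli diverges, so $\fib(z)=\{z\}$.
\end{proof}

\subsection{An application to box mappings}

This subsection is not needed for Theorem~\ref{Thm:A}. In a \emph{complex box mapping} $F\colon\mathcal U\to\mathcal V$, the range is a finite union of disks with disjoint closures, and each component of $\mathcal U$ is a disk that equals a component of $\mathcal V$ or is compactly contained in one. The map $F$ has finitely many critical points and sends each component of $\mathcal U$ properly onto a component of $\mathcal V$. The components of the sets $F^{-n}(\mathcal V)$ form a puzzle.

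\begin{corollary}[Fibers of box mappings]\label{Cor:Box}
Suppose that the orbit of $z$ never leaves $\mathcal U$ and visits some component $U\Subset\mathcal V$ of\/ $\mathcal U$ infinitely often. Then the conclusion of Theorem~\ref{Thm:B} holds for $z$.
\end{corollary}

\begin{proof}
Condition (i) is the hypothesis. Suppose that a relevant critical point $c$ lies in no inner piece. Each piece $Y_{n+1}(c)$ equals $Y_n(c)$ or is compactly contained in it, so all $Y_n(c)$ coincide. The orbit of $z$ enters this disk, say at time $i$. Then $Y_1(F^j(z))=Y_0(F^j(z))$ for all $j\ge i$, contrary to the hypothesis. So (ii) holds as well.
\end{proof}

\begin{remark}
A polynomial, restricted to a sublevel set of its Green function, is a box mapping whose fibers are the components of the filled Julia set. So Corollary~\ref{Cor:Box} also gives a new proof of the Branner--Hubbard conjecture, which was established in \cite{KvS,QY}.
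\end{remark}

\section{Puzzles for Newton maps}\label{Sec:Newton}

Let $\K\subset\Cc$ be the complement of the basins of the roots of $p$. It is compact and invariant under $N_p$, and it contains the repelling fixed point $\infty$. Call $x$ a \emph{prepole} if some iterate of $N_p$ maps $x$ to $\infty$; we include $\infty$ itself.

The only fact about Newton maps that we import is the puzzle construction of Drach, Lodge, Schleicher and Sowinski \cite[Proposition 2.8, Definition 3.7 and Theorem 3.9]{DLSS}. It is the same puzzle that defines the fibers in \cite{DS}.

\begin{theorem}[Newton puzzles \cite{DLSS}]\label{Thm:DLSS}
There are an iterate $g=N_p^M$ and, for each $n\ge0$, a finite family of closed Jordan disks, the \emph{closed pieces of depth $n$}, with the following properties.
\begin{enumerate}
\item Their interiors form a puzzle for $g$.
\item The closed pieces of each depth cover $\K$ and contain no root of $p$.
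\item The boundary of each piece meets $\K$ in a finite set of prepoles.
\item For $x\in\K$, let $P_n(x)$ be the union of the closed pieces of depth $n$ that contain $x$, and put $\fib(x):=\bigcap_nP_n(x)$. Then $\fib(\infty)=\{\infty\}$. \qed
\end{enumerate}
\end{theorem}

If $x\in\K$ is not a prepole, then $P_n(x)=\ovl{Y_n(x)}$ by (3), so this notion of fiber agrees with Definition~\ref{Def:Puzzle}. A point that lies in closed pieces of all depths belongs to $\K$, because its $g$-orbit stays in the closed pieces of depth $0$ and hence away from the roots.

\begin{remark}
In \cite{DLSS} the puzzle is first constructed for maps of degree $d\ge3$ whose critical orbits in the basins of the roots are finite. Any other Newton map of degree $d\ge 3$ is quasiconformally conjugate to one of these on a neighborhood of $\K$. The pieces of large depth lie in this neighborhood, so they can be transported by the conjugacy and renumbered. For $d=2$, the corresponding model is $\zeta\mapsto\zeta^2$ near the unit circle. There one can use the sectors given by $\bigl|\log|\zeta|\bigr|\le2^{-n}$ and $j\pi\le2^n\arg\zeta\le(j+1)\pi$, and all fibers are obviously trivial.
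\end{remark}

Let $E$ be the set of points of $\K$ that lie on the boundary of a piece of depth $0$. It is a finite set of prepoles.

\begin{lemma}[Prepoles and inner pieces]\label{Lem:Inner}
Every prepole has trivial fiber. If $x\in\K\sm E$, then $P_m(x)\subset Y_0(x)$ for all large $m$.
\end{lemma}

\begin{proof}
If $g^j(x)=\infty$, then $g^j$ maps the connected set $\fib(x)$ into $\fib(\infty)=\{\infty\}$, so $\fib(x)=\{x\}$.

Now let $x\in\K\sm E$, and suppose that none of the nested compact sets $P_m(x)\subset\ovl{Y_0(x)}$ lies in $Y_0(x)$. Then $\fib(x)$ contains a point $e\in\partial Y_0(x)$. This point belongs to $\K$, and hence to $E$. At every depth some closed piece contains both $x$ and $e$. Thus $x\in\fib(e)=\{e\}$, a contradiction.
\end{proof}

\section{Proof of dynamical rigidity for Newton maps (Theorem~\ref{Thm:A})}

If $z\notin\K$, then (B) holds. If $z$ is a prepole, then (T) holds by Lemma~\ref{Lem:Inner}. Otherwise the orbit of $z$ under $g$ lies in open pieces of all depths. The two alternatives in Theorem~\ref{Thm:B} give (T) and (R), so it suffices to check the two hypotheses of that theorem.

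A relevant critical point lies in open pieces of all depths, and hence in $\K\sm E$. By Lemma~\ref{Lem:Inner}, it lies in an inner piece. This is (ii).

For (i), let $\omega\subset\K$ be the set of accumulation points of the $g$-orbit of $z$; it satisfies $g(\omega)=\omega$. Suppose that $\omega\subset E$. Since some iterate of $g$ maps all of $E$ to $\infty$, we get $\omega=\{\infty\}$. But an orbit can converge to a repelling fixed point only by landing on it, and $z$ is not a prepole. Hence there is a point $x\in\omega\sm E$.

Choose $m$ with $P_m(x)\subset Y_0(x)$, by Lemma~\ref{Lem:Inner}. The finitely many closed pieces of depth $m$ cover $\K$, so $P_m(x)$ contains a neighborhood of $x$ in $\K$. Therefore one of the pieces that make up $P_m(x)$ is recurrent, and this piece is inner. This is (i), and Theorem~\ref{Thm:A} is proved. \qed

\end{document}
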